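# Band-center density of states of disordered $d$-wave superconductors with chiral symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** The density of states of a finite $d$-wave superconductor with chiral symmetry is studied directly on the lattice. On rectangles with an even number of sites and on tori, it is proved to vanish as $E^3$ for broken and as $E$ for unbroken time-reversal symmetry, for Gaussian disorder of any strength. These are special cases of a law $\rho(E)\simeq\kappa E^{\beta(s+1)-1}\ln^{m-1}(1/E)$, valid on every finite bipartite graph. The integer $s$ is the Hall surplus of the graph, not the number of zero modes, and the random matrix prediction fails when the two differ or when $m>1$. On the $L\times L$ torus we also prove $\rho(E)\le e^{CL}E^{\beta-1}$ at all energies, and show that the exponential factor cannot be improved in general.

---

Symmetry decides how the levels of a disordered system behave near zero energy. In the chiral and superconducting classes [1] the levels come in pairs $\pm E$. For chiral random matrices with Dyson index $\beta$ and $\nu$ exact zero modes, the density of states (DOS) behaves as $E^{\beta(\nu+1)-1}$ [2]. The lattice counterparts are the two-sublattice models. In the infinite plane their DOS is expected to diverge at the band center [3], and nonperturbative effects can localize the states there [4]. Level repulsion belongs to the other limit, $E\to0$ in a finite sample, where a dip in the DOS has been seen numerically [5].

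Fukui [6] observed that a $d$-wave superconductor with nearest-neighbor randomness is such a model. He derived its sigma models and, keeping only their zero mode, conjectured that the DOS vanishes as $E^3$ or $E$. This step replaces a matrix with four entries per row by a full one. To our knowledge it has not been justified.

Existing results on matrices with prescribed zeros concern other regimes. The singular value bounds of Rudelson and Zeitouni and of Cook [7] need a strongly connected pattern or a diagonal shift. Krüger and Renfrew [8] classified the singularities of the DOS when every entry is an infinite block, in terms of a longest chain in the block-triangular form. The closest results are algebraic. Giusti and Merle [9] found the codimension of sparse determinantal varieties. Bath, Mustață and Walther [10] proved that irreducible square-free polynomials define rational singularities, which bears on the simplest case below when the entries commute. Bath and Mustață [11] compared a determinantal variety with its incidence variety, and our Eq. (5) is a metric version of that comparison. None of these works gives the finite-sample DOS or treats quaternion entries, which the $E^3$ law requires.

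In this paper, we prove the conjectured exponents and find the law that replaces them in a sample of arbitrary shape. It contains logarithms and exponents that random matrix theory misses. We then control the dependence on the size of the system.

The Hamiltonian of Ref. [6] is

$$H=\sum_{\langle i,j\rangle}\Big(t_{ij}\sum_\sigma c^\dagger_{i\sigma}c_{j\sigma}+\Delta_{ij}c^\dagger_{i\uparrow}c^\dagger_{j\downarrow}+\Delta^*_{ij}c_{i\downarrow}c_{j\uparrow}\Big),\tag{1}$$

with $t_{ij}=t_{ji}^*$ and $\Delta_{ij}=\Delta_{ji}$. Every bond joins the two sublattices $A$ and $B$. Pass to the Nambu basis and multiply the spinors on $A$ by the third Pauli matrix. The quasiparticle Hamiltonian becomes

$$\begin{pmatrix}0&D\\D^\dagger&0\end{pmatrix},\qquad D_{ab}=\begin{pmatrix}t_{ab}&\Delta_{ab}\\-\Delta^*_{ab}&t^*_{ab}\end{pmatrix}.$$

Thus $D_{ab}$ is a quaternion. With time-reversal symmetry, $t$ and $\Delta$ are real and $D_{ab}$ lies in a copy of $\mathbb C$. In both cases the positive levels are the singular values of $D$, each doubly degenerate.

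We therefore take any finite bipartite graph, with entries $D_{ab}$ on its bonds in $\mathbb F=\mathbb R,\mathbb C$ or $\mathbb H$, and put $\beta=1,2$ or $4$. These matrices form a real vector space of some dimension $d$. Their joint density $p(D)$ is assumed to be $C^1$, with $p(0)>0$ and with $p$ and $\nabla p$ decaying faster than any power. Gaussian disorder of any width around the pure $d$-wave values qualifies, and correlations are allowed. Let $n_D(E)$ count the singular values in $(0,E]$, and put $\mathcal N(E)=\langle n_D(E)\rangle$ and $\rho=\mathcal N'$.

Two integers of the graph enter the answer. Let $n=|B|$. For $S\subseteq B$, let $\Gamma(S)$ be the set of neighbors of $S$, and define

$$f(S)=|\Gamma(S)|-|S|,\qquad s=\min_{S\ne\emptyset}f(S).$$

The number $s$ is the Hall surplus [12]. A nonempty set with $f(S)=s$ is called *tight*. We first assume $s\ge0$. Then $D$ has rank $n$ almost surely, by Hall's theorem, and we write its singular values as $\sigma_1\le\dots\le\sigma_n$.

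Consider a chain $S_1\subsetneq\dots\subsetneq S_k$ of tight sets. The level of $b\in B$ is the first $j$ with $b\in S_j$, or $\infty$ if there is none. The level of $a\in A$ is the least level of its neighbors. The neighbors that attain it are called *leading*, provided it is finite.

Each $a$ may now make at most one move. It may *join* two of its leading neighbors, or it may *ground* one neighbor that is not leading. The chain is *linked* if the moves can be chosen so that exactly one cluster of joined sites has no grounded site. Here an unjoined site counts as a cluster. Let $m$ be the greatest length of a linked chain. Our main result is the following.

*If $s\ge0$, then $m\ge1$ and, as $E\downarrow0$,*

$$\rho(E)=(\kappa+o(1))\,E^{\beta(s+1)-1}\ln^{m-1}(1/E),\qquad 0<\kappa<\infty.\tag{2}$$

To prove it, we first translate linking into linear algebra. Given a chain, let $\mathcal L$ be the space of matrices on the graph whose leading entries sum to zero in every row. Each such matrix annihilates the indicator of $S_1$, so its rank is at most $n-1$. We claim that

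$$\mathcal L\text{ contains a matrix of rank }n-1\iff\text{the chain is linked.}\tag{3}$$

The possible rows $a$ are spanned by the vectors $e_b-e_{b'}$ for joins and $e_b$ for groundings. Any row can be replaced by one of these vectors, or by zero, without lowering the rank. Indeed, if the row is outside the span of the other rows, so is one of its spanning vectors. After all rows are replaced, the kernel consists of the vectors that are constant on clusters and zero on grounded clusters. This proves (3), also over $\mathbb H$.

Next we estimate a volume. Put

$$Q=\{D:\text{all }|D_{ab}|\le1\},\qquad V(\epsilon)=\mathrm{vol}\{D\in Q:\sigma_1\le\epsilon\},\qquad\gamma=\beta(s+1).$$

We shall show that, for small $\epsilon$,

$$V(\epsilon)\asymp\Phi(\epsilon):=\epsilon^\gamma\ln^{m-1}(1/\epsilon).\tag{4}$$

The constants in $\lesssim$ and $\asymp$ may depend on the graph. By monotonicity it suffices to take $\epsilon=2^{-T}$ with $T$ a large integer.

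Let $J=\prod_{i\ge2}(\sigma_i+\epsilon)$, and define

$$I(\epsilon)=\epsilon^{-\beta(n-1)}\int_{1\le|v|\le3}dv\int_Q dD\;\mathbf 1(|Dv|\le\epsilon)\,J^\beta,\qquad v\in\mathbb F^B.$$

Fix $D$ and use coordinates along its singular vectors. The integrand vanishes unless $\sigma_1\le\epsilon$ and $|v_i|\lesssim\epsilon/(\sigma_i+\epsilon)$ for $i\ge2$. Conversely, if $\sigma_1\le\epsilon/4$, then every $v$ with $1\le|v_1|\le2$ and $|v_i|\le\epsilon/[2n(\sigma_i+\epsilon)]$ contributes. Therefore

$$V(\epsilon/4)\lesssim I(\epsilon)\lesssim V(\epsilon).\tag{5}$$

We now estimate $I$ by integrating over $D$ first.

For the upper bound, divide the vectors $v$ into cells according to the integers

$$h_b=\min\{T,\lfloor\log_2(3/|v_b|)\rfloor\}.$$

Their minimum $h_{\min}$ is bounded, because $|v|\ge1$. Put $S(\tau)=\{b:h_b\le\tau\}$ for $\tau=0,\dots,T-1$. The volume of a cell is

$$\lesssim\prod_b2^{-\beta h_b}=\epsilon^{\beta n}\,2^{\beta\sum_\tau|S(\tau)|}.$$

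Let $h_a$ be the least $h_b$ among the neighbors of $a$, or $T$ if there are none. The condition $|(Dv)_a|\le\epsilon$ confines one entry of row $a$ to a ball of radius $\lesssim2^{-(T-h_a)}$. Moreover $\sum_a(T-h_a)=\sum_\tau|\Gamma(S(\tau))|$. The cell thus contributes

$$\lesssim\epsilon^\beta\,2^{-\beta\sum_\tau f(S(\tau))}\sup J^\beta\lesssim\epsilon^\gamma\,2^{-\beta u}\sup J^\beta,\tag{6}$$

where $u$ counts the $\tau$ for which $S(\tau)$ is nonempty and not tight. The supremum is over $v$ in the cell and $D\in Q$ with $|Dv|\le\epsilon$.

The *lifetime* of a nonempty set $S$ is the number of $\tau$ with $S(\tau)=S$. Let $g$ be the $(m+1)$th largest lifetime, with $g=0$ if at most $m$ sets occur. We claim that (6) is $\lesssim\epsilon^\gamma2^{-\beta g}$. This is clear if $g=0$, since $J\lesssim1$. It is also clear if one of the $m+1$ longest-lived sets is not tight, since then $u\ge g$.

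Otherwise these sets form a chain $S_1\subsetneq\dots\subsetneq S_{m+1}$ of tight sets, which is not linked. Take a row $a$ of finite level $j$ and a leading neighbor $b'$. Since $S_j$ has lifetime at least $g$, both $\epsilon$ and all $|v_b|$ with $b\notin S_j$ are $\lesssim2^{-g}|v_{b'}|$. Hence

$$\Big|\sum_{b\text{ leading}}D_{ab}v_b\Big|\lesssim2^{-g}|v_{b'}|.$$

A change of $D_{ab'}$ by $O(2^{-g})$ makes this sum vanish. Do this in every such row, and call the result $D'$. Multiplying each column $b\in S_{m+1}$ of $D'$ on the right by $v_b\ne0$ gives an element of $\mathcal L$. By (3), $D'$ has rank at most $n-2$. It follows that $\sigma_2(D)\lesssim2^{-g}$, so $J\lesssim2^{-g}$ and the claim holds.

A cell is determined by the sets that occur and by their lifetimes, whose sum is $T-h_{\min}$. For $m\ge1$, the number of cells with a given $g$ is therefore $\lesssim T^{m-1}(g+1)^n$. Summing over $g$ gives $I\lesssim\epsilon^\gamma T^{m-1}$.

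If no chain were linked, the same argument with $m=0$ would give $I=o(\epsilon^\gamma)$, because the largest lifetime is at least $(T-h_{\min})/n$. To exclude this, take a tight set $S$ and $b\in S$. The other columns of $S$ almost surely span a subspace of codimension $s+1$ in $\mathbb F^{\Gamma(S)}$. The projection of column $b$ orthogonal to this subspace is a contraction of real rank at most $\gamma$. Its image has norm at most $\epsilon$ on a set of volume $\gtrsim\epsilon^\gamma$, and there $\sigma_1\le\epsilon$. Hence $V\gtrsim\epsilon^\gamma$, and $m\ge1$.

For the lower bound, take a linked chain of length $m$. By (3), choose $D^0\in\mathcal L$ of rank $n-1$, with entries of modulus at most $1/2$. Fix a small $\delta>0$. Put $\lambda_1=2/\sqrt{|S_1|}$, and choose $\lambda_2,\dots,\lambda_m$ among the numbers $2^{-i}\lambda_1$ so that

$$\lambda_{j+1}\le\delta\lambda_j,\qquad\epsilon\le\delta\lambda_m.$$

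There are $\gtrsim T^{m-1}$ choices. For each, consider the vectors with $|v_b-\lambda_j|\le\delta\lambda_j$ at level $j$, and with $|v_b|\le\epsilon/(n\sqrt{|A|})$ outside $S_m$. Different choices give disjoint sets of vectors.

In each row of finite level $j$, single out one leading entry. Let all other entries of $D$ lie within $\delta$ of those of $D^0$. The condition $|(Dv)_a|\le\epsilon/\sqrt{|A|}$ lets the chosen entry range over a ball of radius $\asymp\epsilon/\lambda_j$. This ball lies within $O(\delta)$ of the corresponding entry of $D^0$, because the leading entries of $D^0$ sum to zero. The rows of infinite level satisfy the condition automatically. For small $\delta$ we thus have $D\in Q$, $|Dv|\le\epsilon$ and $J\gtrsim1$.

Since the sets are tight, level 1 has $s$ more rows than columns, and each of the levels $2,\dots,m$ has as many rows as columns. The powers of $\lambda_2,\dots,\lambda_m$ therefore cancel between the two integrations. Each choice contributes $\gtrsim\epsilon^{-\beta(n-1)}\epsilon^{\beta(n+s)}=\epsilon^\gamma$. This completes the proof of (4).

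To pass from (4) to (2), we use a theorem of Comte, Lion and Rolin [13]. It states that the volume of a bounded semialgebraic set depending on a parameter $E$ is a polynomial in globally subanalytic functions of $E$ and their logarithms. Such functions have convergent Puiseux expansions at $E=0$. The volume therefore either vanishes for small $E$ or is asymptotic to $cE^r\ln^k(1/E)$, with $k$ a nonnegative integer.

The sets $\{\sigma_i\le E\}$ are semialgebraic, and scaling gives

$$\int_{RQ}n_D(E)\,dD\le nR^dV(E/R)\lesssim R^d\Phi(E)\qquad(R\ge1).$$

Hence $\Phi(E)^{-1}\int n_D(E)\,dD$ over any box is bounded, and by the theorem it converges. Approximation by step functions shows that $\Phi(E)^{-1}\int q(D)\,n_D(E)\,dD$ converges for every continuous, rapidly decaying $q$. For $q=p$ the limit is positive, by (4), scaling, and $p(0)>0$.

Finally, differentiating $\mathcal N(E)=E^d\int p(ED)\,n_D(1)\,dD$ gives

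$$E\rho(E)=\int(d\,p+D\cdot\nabla p)\,n_D(E)\,dD.\tag{7}$$

Thus $E\rho(E)/\Phi(E)$ has a finite limit $\kappa$. Integration gives $\mathcal N(E)/\Phi(E)\to\kappa/\gamma$, so $\kappa>0$. This proves (2).

The restriction $s\ge0$ can be removed. The Dulmage–Mendelsohn decomposition [12] writes the matrix of any bipartite graph as

$$D=\begin{pmatrix}D_1&Y\\0&D_2\end{pmatrix},$$

where the patterns of $D_1^\dagger$ and $D_2$ have surpluses $s_1\ge1$ and $s_2\ge0$. Let $m_1,m_2$ be their chain lengths. If one block is empty, we are in the previous case. Otherwise the Moore–Penrose inverse is almost surely

$$D^+=\begin{pmatrix}D_1^+&-D_1^+YD_2^+\\0&D_2^+\end{pmatrix}.$$

Let $x_1,x_2$ be the least nonzero singular values of the two blocks. On $Q$, the least nonzero singular value of $D$ then lies between $cx_1x_2$ and $\min(x_1,x_2)$. Under Lebesgue measure $x_1$ and $x_2$ are independent, and each obeys (4). A dyadic sum bounds the tail of their product, and the argument leading to (7) applies again.

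*Equation (2) therefore holds on every finite bipartite graph with at least one bond, with $s=\min(s_1,s_2)$.* If $s_1\ne s_2$, then $m$ is that of the block with the smaller surplus. If $s_1=s_2$, we determine the integer $m$ only to the extent that $\max(m_1,m_2)\le m\le m_1+m_2$.

We now return to the superconductor. Consider a rectangle with both sides at least 2 and an even number of sites, or a torus with even sides. It has a Hamiltonian cycle, so $f(S)\ge1$ for $\emptyset\ne S\subsetneq B$. The only tight set is $B$, which gives $s=0$ and $m=1$. Hence *the DOS is asymptotic to $\kappa E^3$ for broken and to $\kappa E$ for unbroken time-reversal symmetry*, as conjectured in Ref. [6].

Next let both sides be odd and at least 3. Following Temperley, regard the minority sites $B$ as the edges of a coarser grid, and $A$ as its vertices and cells. Suppose that the plane graph $S$ has $k$ components and $z$ bounded faces, and that its edges border $w$ cells. Euler's formula gives $f(S)=k-z+w$.

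Every bounded face contains one of these $w$ cells. It contains at least two unless it is a single cell, as its first and last cells in lexicographic order show. Thus $f(S)\ge1$. Equality forces every cell bordered by $S$ to have all four edges in $S$, and hence $S=B$. So $s=m=1$, and *the two laws become $E^7$ and $E^3$.* This still agrees with random matrix theory for $\nu=1$.

The agreement ends when vacancies are added. On the $L\times L$ torus with even $L\ge4$, we claim that

$$f(S)\ge3\quad\text{whenever }S\ne\emptyset\text{ and }\Gamma(S)\ne A.\tag{8}$$

Write $\Gamma(S)=S+X$ with $X=\{\pm\hat x,\pm\hat y\}$, and let $\Lambda$ be the group of translations that preserve $\Gamma(S)$. Kneser's theorem [14] states that

$$|S+X|\ge|S+\Lambda|+|X+\Lambda|-|\Lambda|.$$

Since $\Gamma(S)\ne A$, the set $X$ meets at least two cosets of $\Lambda$. Thus $|X+\Lambda|-|\Lambda|\ge3$ unless $|\Lambda|=2$ and $X+\Lambda=X$. That case is impossible, because no nonzero translation preserves $X$.

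Now remove any $\nu<L^2/2$ sites from $B$. A single remaining site has $f=3$, and a set with $\Gamma(S)=A$ has $f\ge\nu$. By (8), $s=\min(\nu,3)$. For $\nu\le2$ the only tight set is the whole remaining sublattice. Therefore *the power of $E$ is $\beta(\min(\nu,3)+1)-1$, with no logarithm for $\nu\le2$.* The system has exactly $\nu$ zero modes, so the random matrix exponent is wrong for every $\nu\ge4$.

Logarithms occur even without zero modes. Suppose that the graph has a perfect matching. Draw an arrow $b\to b'$ when $b$ is adjacent to the partner of $b'$. The tight sets are then the nonempty sets closed under arrows. In this case *$m$ equals the greatest number $\ell$ of strongly connected components met by a directed path.*

To see that $m\le\ell$, note that $D$ is block triangular, with one diagonal block for each component. Each block has $s=0$ and $m=1$. On $Q$, the inverse of $D$ is a finite sum of products of at most $\ell$ distinct inverse blocks, with bounded factors between them. Independence gives $V\lesssim\epsilon^\beta\ln^{\ell-1}(1/\epsilon)$.

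For the converse, number the components of a longest path backwards. Choose a site $r_j$ in the $j$th component, such that for $j<\ell$ an arrow $b_{j+1}\to r_j$ comes from the next one. Let $S_j$ be the set reachable from $r_j$. Level $j$ has a spanning tree of arrows rooted at $r_j$. For each tree arrow $b\to b'$, let the partner of $b'$ join $b$ and $b'$. Let the partner of $r_j$ ground $b_{j+1}$, and let each site outside $S_\ell$ be grounded by its partner. Only $S_1$ stays ungrounded, so the chain is linked.

For example, two even rectangles connected by a single bond have $\rho\simeq\kappa E^3\ln(1/E)$ for broken time-reversal symmetry. An open chain of $2n$ sites has $\rho\simeq\kappa E^3\ln^{n-1}(1/E)$.

So far the constants have depended on the sample in an uncontrolled way. Consider now the $L\times L$ torus with even $L\ge4$, so that $n=L^2/2$. Let the entries be independent Gaussians, with means bounded by $M$ and with covariance eigenvalues in $[1/M,M]$. This includes the homogeneous disordered $d$-wave model. From here on, constants depend only on $M$. Our second result is that *for all such $L$ and all $0<E\le1$,*

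$$cE^\beta\le\mathcal N(E)\le e^{CL}E^\beta,\qquad\rho(E)\le e^{CL}E^{\beta-1}.\tag{9}$$

*The upper bounds hold for all $E>0$.* In particular, $c\le\kappa\le e^{CL}$.

The lower bound is local. Fix $b$. By the Schur complement formula, $(D^{-1})_{ba}=(D_{ab}-w_a)^{-1}$ for each neighbor $a$, where $w_a$ is independent of $D_{ab}$. Since $\sum_a(D^{-1})_{ba}D_{ab}=1$, some neighbor has $|w_a|\le5|D_{ab}|$. Hence one fixed neighbor has $|w_a|\le C$ with probability at least $1/8$. Then $\sigma_1\le|D_{ab}-w_a|\le E$ with probability at least $cE^\beta$.

For the upper bound we study a zero mode, as in the distance method of Ref. [15]. Fix $a_0\in A$ and a neighbor $b_0$, and let $D^\circ$ be $D$ without row $a_0$. By Hall's theorem, deleting $a_0$ and any site of $B$ leaves a perfect matching. Almost surely, therefore, $D^\circ$ has a unique null vector with $v_{b_0}=1$, and no $v_b$ vanishes. Write $v_b=e^{\varphi_b}\omega_b$ with $|\omega_b|=1$.

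The Kac–Rice formula [16] gives the density of the zeros of a nondegenerate Gaussian field as its density at zero times the conditional mean of its Jacobian. Applied to $v\mapsto D^\circ v$, it gives the probability density of $(\varphi,\omega)$:

$$\mu(\varphi,\omega)=\prod_{a\ne a_0}\pi_a\;\big\langle\,|\det\widetilde D|^\beta\;\big|\;D^\circ v=0\big\rangle.\tag{10}$$

Here $\pi_a$ is the density of $(Dv)_a$ at zero, and $|\det|$ is the product of the singular values. The matrix $\widetilde D$ has entries $D_{ab}v_b$, with row $a_0$ and column $b_0$ omitted.

Let $b(a)$ be the neighbor of $a$ with the largest $\varphi$. Then $\pi_a\asymp e^{-\beta\varphi_{b(a)}}$. Under the conditioning the rows remain independent. Before column $b_0$ is omitted, row $a$ has the form

$$\sum_{b\ne b(a)}\eta_b\,e^{\varphi_b}(e_b-e_{b(a)}),\tag{11}$$

where the sum is over the three other neighbors. The vector $\eta$ is Gaussian, with bounded mean and with covariance bounded above and below. This holds because the eliminated entry $D_{a,b(a)}$ is a linear function of the others with coefficients of modulus at most 1.

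As a function of one row, $|\det|$ is the modulus of an $\mathbb F$-linear form. Also $\langle|\sum_b\eta_bc_b|^\beta\rangle\asymp\sum_b|c_b|^\beta$. We may therefore replace the average over row $a$ in (10) by a sum over the three fixed rows $e^{\varphi_b}(e_b-e_{b(a)})$, at the price of a bounded factor.

We use this to compare a steep zero mode with a flatter one. Suppose that $b(a_0)=b_0$, and put $S_\tau=\{b:\varphi_b>\tau\}$. For $0\le\tau<\varphi_{\max}$, this set is nonempty and $a_0\notin\Gamma(S_\tau)$. Thus $f(S_\tau)\ge3$ by (8).

Let $\chi$ be continuous and piecewise linear with slopes $0$ and $1/2$, zero for $\tau\le0$ and constant above $\varphi_{\max}$. The map $\varphi'_b=\varphi_b-\chi(\varphi_b)$ preserves the order of the sites. Call a row *deformed* if $\chi(\varphi_b)$ is not constant on its neighbors, and let $q$ be the number of deformed rows. Then

$$\mu(\varphi,\omega)\le C^q\exp\Big(-\beta\int\chi'(\tau)\,[f(S_\tau)+1]\,d\tau\Big)\,\mu(\varphi',\omega).\tag{12}$$

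To prove this, note that an undeformed row is only rescaled, and so is its $\pi_a$. The ratio of the products $\prod\pi_a$ at $\varphi$ and at $\varphi'$ is therefore at most

$$C^q\exp\Big(-\beta\int\chi'\,|\Gamma(S_\tau)|\,d\tau\Big).$$

In the two determinants, replace the deformed rows as described after (11). In each resulting term, a row at $\varphi$ is the same row at $\varphi'$ multiplied by $e^{\chi(\tau_0)}$. Here $\tau_0$ is the least value of $\varphi$ on the support of the row, counting $b_0$. The product of these factors is

$$\exp\int\chi'(\tau)\,\#\{\text{rows supported in }S_\tau\}\,d\tau.$$

The rows supported in $S_\tau$ have zero sum. A nonzero determinant has at most $|S_\tau|-1$ of them. The ratio of the determinant averages is thus at most $C^q\exp(\beta\int\chi'(|S_\tau|-1)\,d\tau)$, which proves (12).

We now apply a Peierls argument to the values of $\varphi$. Fix a large constant $K$, put $r=\lfloor\varphi_{\max}/K\rfloor$, and consider the windows $((j-1)K,jK]$ for $j=1,\dots,r$. Let $n_j$ be the number of sites whose value lies in window $j$. Let $f_j$ be the minimum of $f(S_\tau)$ over $(j-1)K\le\tau<jK$. Call the window *sparse* if $n_j\le f_j$.

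All but $CL$ windows are sparse. To see this, note that exactly $4f(S)$ bonds leave the set $S\cup\Gamma(S)$. The isoperimetric inequality on the torus [17] then gives

$$f(S)\ge c\sqrt{\min(|S|,n-|S|)}.$$

While $\tau$ crosses window $j$, the number $|S_\tau|$ sweeps an interval of length $n_j$. If $n_j>f_j$, this interval contains a point $k$ with $\min(k,n-k)\le n_j^2/c^2$. The integral of $[\min(x,n-x)]^{-1/2}$ over the interval is then at least $(1+c^{-2})^{-1/2}$. The intervals do not overlap, and the integral over $(0,n)$ equals $2L$. This proves the assertion.

Fix $r$ and the set of sparse windows, and let $\chi'=1/2$ exactly on those windows. A deformed row either has a neighbor in a sparse window, or has neighbors on both sides of one. Window $j$ accounts for at most $4n_j$ rows of the first kind and $4f_j$ of the second. Hence $q\le8\sum f_j$, with the sum over sparse windows. The map $\varphi\mapsto\varphi'$ is injective, and its Jacobian is $2^{-\sum n_j}\ge2^{-\sum f_j}$.

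Since $\mu$ integrates to one, (12) bounds the probability of this set of sparse windows by

$$\prod_{j\text{ sparse}}C^{f_j}e^{-\beta K(f_j+1)/2}\le e^{-\frac32\beta K(r-CL)}.$$

In the last step we used $f_j\ge3$ and took $K$ large. There are at most $2^r$ sets of windows, and four choices of $b_0$. The ratio $R=\max_b|v_b|/\max_{b\sim a_0}|v_b|$ therefore satisfies

$$\langle R^\beta\rangle\le4\sum_{r\ge0}e^{\beta K(r+1)}\,2^r\,e^{-\frac32\beta K(r-CL)}\le e^{C'L}.\tag{13}$$

Column $a_0$ of $D^{-1}$ is $v\,[(Dv)_{a_0}]^{-1}$. If $\sigma_1\le E$, some column has norm at least $1/(E\sqrt n)$, and for that column $|(Dv)_{a_0}|\le nE\max_b|v_b|$. Row $a_0$ is independent of $v$, so this event has conditional probability at most $C(nER)^\beta$. Summing over $a_0$ and using (13) gives the upper bound on $\mathcal N$ in (9).

For $\rho$ we use (7). We have $|d\,p+D\cdot\nabla p|\le C\sum_ep_e$, where $p_e$ is the Gaussian density with the covariance on bond $e$ doubled. The bound on $\mathcal N$ applies to each $p_e$, which completes the proof of (9).

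*Under these hypotheses, $e^{CL}$ cannot be replaced by $e^{o(L)}$.* Start with standard centered Gaussian entries, put $a_0$ at horizontal coordinate $x=0$, and let $v=D^{-1}e_{a_0}$. The equations $(Dv)_a=0$ for $a\ne a_0$ can be solved column by column, starting from the far sites with $|x|\ge L/2-1$. This expresses $(Dv)_{a_0}=1$ as a sum of at most $C^L$ terms. Each term is a far value of $v$, times an entry of row $a_0$, times at most $L$ ratios of entries from distinct rows.

These ratios are independent and have finite moments of order $1/2$. By Markov's inequality, with probability at least $1/2$ some far site has $|v_b|\ge e^{-C_0L}$, where $C_0$ is an absolute constant. Now multiply $D_{ab}$ by $e^{\theta(|x_a|-|x_b|)}$, with $\theta=4(C_0+1)$. The new ensemble meets the hypotheses with $M=e^{2\theta}$, and $(D^{-1})_{ba_0}$ is multiplied by $e^{\theta|x_b|}$. Hence $\mathcal N(e^{-L})\ge1/2$ for every $L$, as required.

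In summary, the cubic and linear laws are exact in the limit $E\to0$ for even rectangles and tori. In other samples they are modified by the surplus and by linked chains, neither of which is visible to the zero mode of the sigma model. For the homogeneous model we have located the amplitude only between $c$ and $e^{CL}$. We have not shown that the power law extends up to the Thouless energy, as proposed in Ref. [6], and its crossover to the divergent DOS of the infinite system remains to be determined.

---

[1] M. R. Zirnbauer, J. Math. Phys. **37**, 4986 (1996); A. Altland and M. R. Zirnbauer, Phys. Rev. B **55**, 1142 (1997).

[2] J. J. M. Verbaarschot, Phys. Rev. Lett. **72**, 2531 (1994); J. J. M. Verbaarschot and T. Wettig, Annu. Rev. Nucl. Part. Sci. **50**, 343 (2000).

[3] R. Gade, Nucl. Phys. B **398**, 499 (1993); O. Motrunich, K. Damle, and D. A. Huse, Phys. Rev. B **65**, 064206 (2002); C. Mudry, S. Ryu, and A. Furusaki, Phys. Rev. B **67**, 064202 (2003).

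[4] E. J. König, P. M. Ostrovsky, I. V. Protopopov, and A. D. Mirlin, Phys. Rev. B **85**, 195130 (2012).

[5] P. Markoš and L. Schweitzer, arXiv:1208.3934.

[6] T. Fukui, *Disordered d-wave superconductors with chiral symmetry*, arXiv preprint (May 1999).

[7] M. Rudelson and O. Zeitouni, arXiv:1301.6268; N. A. Cook, arXiv:1608.07347.

[8] T. Krüger and D. Renfrew, arXiv:2108.08811. For rectangular patterns in the limit of large dimension, see K. H. Huang, H. Ye, S. Laha, and M. Austern, arXiv:2607.24041.

[9] M. Giusti and M. Merle, in *Algebraic Geometry*, Lecture Notes in Mathematics Vol. 961 (Springer, 1982).

[10] D. Bath, M. Mustață, and U. Walther, arXiv:2412.11309.

[11] D. Bath and M. Mustață, arXiv:2601.22072.

[12] A. L. Dulmage and N. S. Mendelsohn, Can. J. Math. **10**, 517 (1958); L. Lovász and M. D. Plummer, *Matching Theory* (North-Holland, 1986).

[13] G. Comte, J.-M. Lion, and J.-P. Rolin, Illinois J. Math. **44**, 884 (2000); J.-M. Lion and J.-P. Rolin, Ann. Inst. Fourier **48**, 755 (1998).

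[14] M. Kneser, Math. Z. **58**, 459 (1953).

[15] M. Rudelson and R. Vershynin, Adv. Math. **218**, 600 (2008).

[16] J.-M. Azaïs and M. Wschebor, *Level Sets and Extrema of Random Processes and Fields* (Wiley, 2009), Chap. 6.

[17] B. Bollobás and I. Leader, Combinatorica **11**, 299 (1991). We use only that a set of $k$ sites of the torus has at least $c\sqrt{\min(k,L^2-k)}$ boundary bonds.
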